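# The exact uniform error of cone navigation on a Poisson point process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonichon and Marckert showed that, on a planar Poisson process of intensity $nf$, the lengths of all cone-navigation paths lie simultaneously within $n^{-1/8+o(1)}$ of a deterministic limit. For straight navigation we show that the largest error is asymptotic to an identified constant times $n^{-1/4}\sqrt{\log n}$, and we find the exact exponent of its upper tail. This holds for every aperture below $\pi$ at which the navigation always terminates. We also obtain the optimal order of the error for trajectories and for cross navigation.

## 1. Introduction

### The model

Let $\mathcal D\subset\mathbb R^2$ be bounded and open, let $f$ be Lipschitz on $\mathcal D$ with positive infimum, and take a Poisson process of intensity $nf$.

A traveller at $x$ with target $t$ looks in a closed cone with apex $x$ and aperture $\theta=2\alpha$. Among $t$ and the Poisson points other than $x$ in this cone, it moves to the one of least *height*, with ties broken as in [2]. Height is the distance to $x$ (*Yao rule*) or the projection on the axis (*Θ rule*). The closed part of the cone up to the selected height is the *decision domain*.

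In *straight navigation* the axis passes through $t$. In *cross navigation* $\theta=2\pi/p$, and the traveller uses whichever of $p$ fixed cones contains $t$. We write $s=x_0,x_1,\dots$ for the path, constant after arrival, and $L_n(s,t)$ for its length.

### Previous results

Let $\mathcal D'[a]$ be the set of pairs $(s,t)$ whose segment is at distance at least $a$ from $\mathcal D^c$. Bonichon and Marckert [2] treat straight navigation with $\theta<\pi/2$ (Yao) or $\theta\le\pi/2$ (Θ). They prove that for an explicit $Q$, all $\eta,\beta>0$ and large $n$,
$$\mathbb P\Big(\sup_{\mathcal D'[a]}\big|L_n(s,t)-Q|s-t|\big|\ge n^{-1/8+\eta}\Big)\le n^{-\beta}.\tag{1}$$
They obtain the same rate for trajectories and for cross navigation. To our knowledge these remain the best bounds that are uniform in the source and target.

Finer results concern a single path in a homogeneous process.

- Baccelli and Bordenave [1] prove a central limit theorem for a directed half-plane navigation, and Bordenave [3] develops regeneration methods for navigations.
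- Bose, De Carufel and Devillers [4] obtain errors $O(n^{-1/4}\sqrt{\log n})$ for one directed route in the $\Theta_6$-graph, in mean or with failure probability $O(n^{-1/4})$.
- Ghosh, Jahnel and Jhawar [8] prove moderate deviations for the transversal displacement of one directed Yao path.

### New results

For straight navigation we assume
$$\theta\le 2\pi/3\ \text{(Yao)}\qquad\text{or}\qquad\theta\le\pi/2\ (\Theta).\tag{2}$$
Almost surely every path then reaches its target [2, §3.2].

Section 3 defines positive constants $Q,v,\sigma$ that depend only on the rule and on $\theta$. For $\theta\le\pi/2$ they are explicit:
$$\text{Yao:}\quad Q=\frac{\alpha}{\sin\alpha},\qquad v=\frac{\sqrt{\pi/\alpha}}{2Q},\qquad \sigma^2=\frac{Q(Q^2+Q\cos\alpha-2)}{\sqrt{\pi\alpha}};$$
$$\Theta:\quad Q=\frac1{2\cos\alpha}+\frac{\operatorname{arsinh}\tan\alpha}{2\tan\alpha},\qquad v=\frac12\sqrt{\frac{\pi}{\tan\alpha}},\qquad\sigma^2=\frac{2(1+\frac13\tan^2\alpha-Q^2)}{\sqrt{\pi\tan\alpha}}.$$

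Let $\mathcal K$ be a set of pairs whose segments lie in one compact subset of $\mathcal D$. Put
$$\varepsilon_n=n^{-1/4}\sqrt{\log n},\qquad V(s,t)=\sigma^2\int_{[s,t]}f^{-1/2},\qquad V_*=\sup_{\mathcal K}V,$$
$$\mathcal E_n=\sup_{\mathcal K}\big|L_n(s,t)-Q|s-t|\big|.$$
We assume $V_*>0$, and call $\mathcal K$ *regular* if $V$ has the same supremum on the interior of $\mathcal K$.

The set $\mathcal D'[a]$ is regular when it has nonempty interior and $\mathcal D$ is convex. For general $\mathcal D$ it is regular for all but countably many $a$ with $V_*>0$. Indeed $V_*$ is monotone in $a$, and $\mathcal D'[a']$ lies in the interior of $\mathcal D'[a]$ for $a'>a$.

**Theorem 1.** Consider straight navigation under (2). For every $\kappa\ge1$,
$$\mathbb P\big(\mathcal E_n\ge\kappa\sqrt{V_*}\,\varepsilon_n\big)\le n^{-(\kappa^2-1)/2+o(1)}.$$
If $\mathcal K$ is regular, equality holds, and for $\kappa<1$ the probability is $1-O(n^{-\beta})$ for every $\beta$. In particular, for regular $\mathcal K$,
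$$\frac{n^{1/4}}{\sqrt{\log n}}\,\mathcal E_n\longrightarrow\sqrt{V_*}\quad\text{in probability.}$$
For a fixed pair, $n^{1/4}(L_n(s,t)-Q|s-t|)$ converges in law to $\mathcal N(0,V(s,t))$.

So in the regular case the best possible threshold in (1) is $(\sqrt{(1+2\beta)V_*}+o(1))\,\varepsilon_n$.

**Theorem 2.** Consider straight navigation under (2). Let $g_{s,t}$ run along $[s,t]$ at speed $v/\sqrt f$ and stop at $t$. For every $\beta$ there is $C$ such that, for large $n$, with probability at least $1-n^{-\beta}$,
$$\sup_{\mathcal K}\sup_{j\ge0}|x_j-g_{s,t}(j/\sqrt n)|\le C\varepsilon_n .$$
If $\mathcal K$ has nonempty interior, then for some $c>0$ this supremum exceeds $c\varepsilon_n$ with probability tending to one.

For cross navigation, the limit route of [2] is $[s,I]\cup[I,t]$. Here $I-s$ points along the axis of the cone used at $s$, and $t-I$ points along one of its sides. The limit length is $Q|I-s|+Q|t-I|/\cos\alpha$. The limit trajectory has speeds $v/\sqrt f$ and $v\cos\alpha/\sqrt f$ on the two legs.

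**Theorem 3.** Consider cross navigation with $p\ge6$ (Θ) or $p\ge8$ (Yao). Let $\mathcal K$ be a set of pairs whose limit routes lie in one compact subset of $\mathcal D$. For every $\beta$ there is $C$ such that, for large $n$, the uniform errors of length and trajectory are at most $C\varepsilon_n$ with probability at least $1-n^{-\beta}$. If $\mathcal K$ contains all pairs from some disc, then for some $c>0$ both errors exceed $c\varepsilon_n$ with probability tending to one.

We make no claim for Yao cross navigation with $p=6,7$, where decision domains can overlap along the second leg.

**The range (2) is sharp.** Suppose $\theta<\pi$ violates (2), and place $t$ at the centre of a regular polygon with many vertices. Each vertex has another at angular distance in $(\pi-\theta,\pi/3)$ for Yao, or in $(\pi-\theta,\pi/2)$ for Θ. That vertex is strictly inside the cone and strictly lower than $t$. If there are no other points nearby, the traveller stays on the polygon forever. This property survives small perturbations, so such a trap occurs somewhere with probability tending to one.

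**Method.** One path exceeds the threshold of Theorem 1 with probability at most $n^{-\kappa^2/2+o(1)}$. The main work is to show that all paths together behave like $n^{1/2+o(1)}$ independent ones. Coalescence controls changes of source (Section 4) and of target (Section 5). These estimates fail too often for a union bound, so Section 6 amplifies them using independent boxes.

The use of renewals follows [3, 8], and the martingale approach to coalescence follows [5]. The reduction to a grid of targets with few exceptional places comes from [2].

## 2. Preliminaries

Until Section 8 the navigation is straight.

Put $N=\sqrt n$ and dilate the plane by $N$. Extend $f$ to a Lipschitz function on $\mathbb R^2$ with the same bounds, and let $S$ be Poisson with intensity $\lambda(x)=f(x/N)$. Proposition 5 shows that the extension is harmless. All points considered lie in a disc of radius $CN$, and all estimates are uniform there. Set
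$$\Lambda=N\varepsilon_n=\sqrt{2N\log N},\qquad \ell=\log^5N,\qquad w=\sqrt N\log N,\qquad T=N/\log^2N.$$
For a segment $J$ let $V(J)=\sigma^2N^{-1}\int_J\lambda^{-1/2}$.

We write $\mathrm{pl}$ for a quantity bounded by a fixed power of $\log N$. A probability is *negligible* if it is $O(N^{-\beta})$ for every $\beta$. The complement of a negligible event holds *with overwhelming probability* (w.o.p.).

We use four standard tools.

- Mecke's formula [10, Ch. 4]. Adding $x$ to $S$ does not change the path from $x$.
- The strong Markov property [11]: given an exploration that reveals decision domains by growing them one after another, $S$ is still Poisson on the unexplored region.
- Freedman's inequality [7]: a martingale started at $0$, with increments at most $b$ in absolute value and predictable variance at most $s$, reaches $\pm a$ with probability at most $2\exp(-a^2/(2s+2ab))$.
- The Gärtner–Ellis theorem [6, Thm 2.3.6].

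**Geometry.** Given a target $u$, let $(\rho,\varphi)$ be polar coordinates about $u$, with $\varphi$ continuous along paths, and let $B_r=\{\rho<r\}$. From (2) and the cosine law:

**(G)** The decision domain at $x$ lies in $\{\rho\le\rho(x)\}$. A step of length $h\le\rho(x)/2$ lowers $\rho$ by at least $h/4$.

A piece $\pi$ of a path, from $x$ to $y$, has *extent* $\rho(x)-\rho(y)$ and *excess*
$$\operatorname{ex}_u\pi=\operatorname{length}(\pi)-Q(\rho(x)-\rho(y)).$$

Let $\mathcal F_r$ be generated by $S\setminus B_r$. Let $\pi[r]$ be the first vertex of a path $\pi$ whose decision domain meets $B_r$. It is $\mathcal F_r$-measurable, whatever the target of $\pi$.

Let $\Omega_0$ be the w.o.p. event that every disc of radius $\log^{2/3}N$ contains a point of $S$ and every unit disc contains at most $\log N$ points. On $\Omega_0$ all decision domains have diameter at most $\log N$. By (G), a piece of extent $m$ then has length and number of steps at most $(m+1)\mathrm{pl}$. In particular, the part of a path inside $B_{3N^{1/4}}$ contributes $O(N^{1/3})$ to either quantity.

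**Unstable points.** Let $\rho(x)\ge N^{1/4}$ and $\epsilon=o(1)$. Consider the points of $S\setminus\{x\}$ within distance $\log N$ of $x$ that lie in the cone of half-aperture $\alpha+\epsilon$ toward $u$. Call $x$ *$\epsilon$-unstable* if one of them lies outside the cone of half-aperture $\alpha-\epsilon$, or if two of them have heights within $2\epsilon\log N$ of each other.

For fixed $x$, a first moment bound shows that this has probability at most $\epsilon\,\mathrm{pl}$. It depends only on the points of $\{\rho\le\rho(x)\}$ within distance $\log N$ of $x$. On $\Omega_0$, turning the axis by at most $\epsilon$ does not change the step from a stable point.

**Tail notation.** For bounded $V\ge0$, write $F\preceq V$ if, for all fixed $a,\eta>0$ and large $N$,
$$\mathbb P(|F|\ge a\Lambda)\le N^{-a^2/(V+\eta)}.$$
This relation is unaffected by errors $o(\Lambda)$ in $F$, errors $o(1)$ in $V$, negligible events, and factors $N^{o(1)}$ in the probability. For a bounded number of independent variables,
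$$F_j\preceq V_j\ \text{ for all }j\quad\Longrightarrow\quad\sum|F_j|\preceq\sum V_j.\tag{3}$$
To see this, round $\min(a,|F_j|/\Lambda)$ down to a point $a_j$ of a fine fixed grid. Then multiply the probabilities and use
$$\sum \frac{a_j^2}{V_j+\eta}\ge\frac{(\sum a_j)^2}{\sum(V_j+\eta)}.$$
The same proof works if each bound holds conditionally on the preceding variables.

## 3. Blocks and martingale estimates

Consider the path $x=x_0,x_1,\dots$ toward $u$. Let $e$ be the unit vector from $x$ toward $u$, and let $W$ be the open cone about $e$ of half-aperture $75^\circ$. The *block* from $x$ ends at the first $k$ such that

- $\langle x_k-x,e\rangle\ge\lambda(x)^{-1/2}$, and
- for the Yao rule only, $x_k+W$ misses all the discs $\bar B(x_i,|x_{i+1}-x_i|)$ with $i<k$.

Its *size* is twice its length, or $\infty$ if there is no such $k$. A block of size at most $b$ has all its decision domains in $B(x,b)$. The *reference block* is defined in the same way, with intensity $1$ and a constant axis $e$.

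**Lemma 4.** For $b\le\rho(x)^{1/3}$, the size exceeds $b$ with probability at most $Ce^{-cb^{1/4}}$. For the reference block this holds for all $b$.

*Proof.* We may take $b$ large, $x=0$ and $e=(1,0)$. Put $h=b^{1/4}$. In $B(0,b)$ all axes are within angle $2b^{-2}$ of $e$. Except with probability $Cb^2e^{-ch^2}$, every domain with apex in $B(0,b)$ has diameter less than $h$. This settles the Θ rule.

For the Yao rule, grow the sectors continuously, and abandon the exploration if a diameter reaches $h$. For $1\le j\le b/(20h)$, stop when a growing sector first touches the vertical line with abscissa $3jh$. Let $y$ be its apex and $a\le h$ its radius. Everything explored, and every earlier disc, lies to the left of this line.

The part of the cone between radii $a$ and $a+1/h$ has bounded area and contains no earlier vertex. It contains the unexplored disc of radius $c/h$ centred at $y+(a+1/(2h))e$. So with conditional probability at least $c'/h^2$, the next vertex $z$ lies in that disc.

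In that case $z$ is to the right of the line, so $z+W$ misses the earlier discs. For small $c$, the vector $z-y$ is within $15^\circ$ of $e$, so $z+W$ also misses $\bar B(y,|z-y|)$. The block has therefore ended by $z$. The abscissa of $z$ is at most $b/5$, so the size is at most $b$.

Each trial is decided before the next begins. All of them fail with probability at most $\exp(-cb/h^3)$. ∎

Let the reference block have length $L$, displacement $(\xi,\zeta)$ and $K$ steps. All moments are finite, since $K$ is at most the number of points within distance $L$ of the start. Define
$$Q=\frac{\mathbb EL}{\mathbb E\xi},\qquad v=\frac{\mathbb E\xi}{\mathbb EK},\qquad\sigma^2=\frac{\mathbb E(L-Q\xi)^2}{\mathbb E\xi},\qquad\sigma_\perp^2=\frac{\mathbb E\zeta^2}{\mathbb E\xi}.$$
The law is symmetric under reflection in the axis. With positive probability the block is a single step whose direction has a density, so $\sigma,\sigma_\perp>0$.

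For $\theta\le\pi/2$, the domains of the constant-axis walk have disjoint interiors, so its steps are i.i.d. By Wald's identities, the four ratios can then be computed from one step. For Yao, the step length has tail $e^{-\alpha r^2}$ and the angle is independent and uniform. For Θ, the height has tail $e^{-r^2\tan\alpha}$ and the slope is independent and uniform. This gives the formulas of Section 1.

**Renewal.** Cut a path into successive blocks. Suppose the blocks so far have size at most $\ell$, and the last one ends at $z$ with $\rho(z)\ge N^{1/4}$. Let $\operatorname{Sec}(z,b)$ be the sector at $z$ of radius $b$ and half-aperture $65^\circ$ pointing toward $u$, with its apex removed. For $b\le\ell$, the points in this sector determine whether the next block has size at most $b$, and they determine the block if it does.

*The earlier domains miss $\operatorname{Sec}(z,\ell)$.* Indeed, the domains of an earlier block ending at $y$ miss $y+W$, where $W$ is that block's cone. For Yao this holds by definition. For Θ it holds because each triangle lies behind its base. If the block meets $B(z,\ell)$, then by (G) the path from $y$ to $z$ has length $O(\ell)$. The axes along it differ by $o(1)$, so $\operatorname{Sec}(z,\ell)\subset y+W$.

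**Comparison.** *The block from a fixed $z$ with $\rho(z)\ge N^{1/4}$ is within total variation distance $\mathrm{pl}/\rho(z)$ of the reference block, rotated and scaled by $\lambda(z)^{-1/2}$.* Freezing the intensity in $B(z,2\ell)$ costs $O(\ell^3/N)$. Freezing the axis turns it by $O(\ell/\rho(z))$. By the first moment bound for instability and Mecke's formula, this changes a step with probability at most $\mathrm{pl}/\rho(z)$.

W.o.p. a block has size at most $\ell$ and at most $\ell^3$ steps. Condition each block on this event to obtain a Markov chain, stopped on entering $B_{N^{1/4}}$. Each block lowers $\rho$ by some $d\in[c,\ell]$, so there are $O(N)$ blocks. By the renewal property, this chain can be coupled to agree w.o.p. with the true blocks.

For a block of the chain starting at $z$, with length $L$ and $K$ steps, put
$$A=L-Qd,\qquad H=K-v^{-1}\lambda(z)^{1/2}d,\qquad G=\rho(z)\,\Delta\varphi.$$
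Up to sign and errors $O(\ell^2/\rho(z))$, the quantities $d$ and $G$ are the axial and transversal displacements. The comparison therefore gives, with errors $O(\mathrm{pl}/\rho(z))$,
$$\mathbb E_zA\approx\mathbb E_zH\approx\mathbb E_zG\approx0,\qquad \mathbb E_zA^2\approx\frac{\sigma^2\,\mathbb E_zd}{\sqrt{\lambda(z)}},\qquad\mathbb E_zG^2\approx\frac{\sigma_\perp^2\,\mathbb E_zd}{\sqrt{\lambda(z)}}.\tag{4}$$
These errors sum to $\mathrm{pl}$ along the chain. The variables $A,H,G$ are bounded by $\mathrm{pl}$ and have bounded second moments.

Let $\mathcal U$ be the set of $O(N^{22})$ targets in $N^{-10}\mathbb Z^2$. A point of $S$ is *exceptional* for $u\in\mathcal U$ if it is $N^{-10}$-unstable for $u$.

**Proposition 5.** For every $\beta$ there are $k_\beta,C_\beta$ such that, for large $N$, the following hold with probability at least $1-N^{-\beta}$.

(a) For each $u\in\mathcal U$, the exceptional points are covered by $k_\beta$ discs of radius $3\log N$.

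(b) For all sources and targets, and every piece $(x_0,\dots,x_j)$ of extent $m$ outside $B_{2N^{1/4}}$, the three quantities
$$|\operatorname{ex}|,\qquad\rho(x_j)|\varphi(x_j)-\varphi(x_0)|,\qquad\Big|j-v^{-1}\sum_{i<j}\lambda(x_i)^{1/2}\big(\rho(x_i)-\rho(x_{i+1})\big)\Big|$$
are at most $C_\beta\sqrt{m\log N}+\mathrm{pl}$. The power in $\mathrm{pl}$ does not depend on $\beta$.

*Proof.* (a) By Mecke's formula and independence, the expected number of $k$-tuples of exceptional points at mutual distances at least $3\log N$ is at most $(N^{-8}\mathrm{pl})^k$. Take $7k>\beta+23$ and sum over $u$.

(b) First fix the starting point, the target, and integers $m,r$. Apply Freedman's inequality over the first $C(m+1)$ blocks to the centred versions of $A$, $H$ and $\mathbf 1_{\rho(z)\ge r}\,rG/\rho(z)$. The drifts and an incomplete last block contribute $\mathrm{pl}$. This gives the bounds with an arbitrarily small polynomial failure probability. Now sum over $m$, $r$, the targets in $\mathcal U$, and, by Mecke's formula, the starting points in $S$.

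For a general target $t$, take $u\in\mathcal U$ with $|t-u|\le N^{-10}$. On $\Omega_0$, the steps toward $t$ and $u$ agree at non-exceptional points of $S$. By (a), the radii of exceptional points lie in $k_\beta$ intervals of length $6\log N$. Delete the first step of the piece and all steps starting at these radii. This costs $\mathrm{pl}$ and leaves at most $k_\beta+1$ pieces of the kind already treated. Add their bounds. ∎

Consequently the following event $\Omega$ holds w.o.p.:

- $\Omega_0$ holds;
- every path, together with its decision domains, stays within $w$ of its segment;
- every piece of extent $m$ outside $B_{2N^{1/4}}$ has $|\operatorname{ex}|\le\sqrt m\log N+\mathrm{pl}$.

**Lemma 6.** Fix $x,u$ and $0\le r\le\rho(x)$. Stop the path from $x$ at its first vertex $y$ in $B_r\cup\{u\}$. Let $F$ be its excess and $V=V([x,u]\setminus B_r)$. Then $F\preceq V$. If $V\to V_0>0$, then for fixed $a>0$,
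$$\mathbb P(F\ge a\Lambda)=N^{-a^2/V_0+o(1)},\qquad F/\sqrt N\Rightarrow\mathcal N(0,V_0).$$
For $r\ge cN$, the same holds for $r(\varphi(y)-\varphi(x))$, with $\sigma^2$ replaced by $\sigma_\perp^2r^2/\rho^2$ in the integral defining $V$.

*Proof.* W.o.p. $F=M+O(N^{1/3})$, where $M$ is the stopped sum of the centred variables $A$. Its predictable variance always satisfies $\langle M\rangle\le CN$.

Apply Freedman's inequality to $\sum\lambda(z)^{-1/2}(d-\mathbb E_zd)$. Together with (4) and the confinement in $\Omega$, this gives $\langle M\rangle=NV+O(N^{2/3})$ w.o.p.

Let $\mu=O(\Lambda/N)$, and let $\Psi\ge0$ be the sum of the conditional log-Laplace transforms of the increments at $\mu$. The increments are bounded by $\mathrm{pl}$, so $\Psi=(1+o(1))\mu^2\langle M\rangle/2$. Also $\mathbb Ee^{\mu M-\Psi}=1$.

The same identity at $2\mu$ gives $\mathbb Ee^{2\mu M}\le N^C$. By Cauchy–Schwarz, negligible events therefore contribute negligibly to these expectations. Hence
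$$\log\mathbb Ee^{\mu M}=\tfrac12\mu^2N(V+o(1))+o(1).$$
Chernoff's bound gives $F\preceq V$. The Gärtner–Ellis theorem at speed $\log N$ gives the tail asymptotics, and $\mu$ of order $N^{-1/2}$ gives the Gaussian limit. For the last assertion use $rG/\rho(z)$ in place of $A$. ∎

This proves the central limit statement of Theorem 1.

**Proof of Theorem 2.** By Proposition 5(b), $x_j$ is within $O(\Lambda)$ of the point $\bar x_j$ of the segment with the same radius. Since $\lambda$ is $O(1/N)$-Lipschitz, the same proposition gives
$$j=v^{-1}\int_{[x_0,\bar x_j]}\lambda^{1/2}+O(\Lambda)$$
up to the arrival time. The main term is the time at which the limit trajectory reaches $\bar x_j$. Its speed is bounded, so the upper bound follows.

For the lower bound, take $N^{1/4}$ transversal translates, spaced $3w$ apart, of an interior pair with distinct endpoints. For small fixed $a$, Lemma 6 shows that each path, with probability at least $N^{-1/8}$, deviates by $a\Lambda$ at half-way while keeping its domains within $w$ of its segment. These events are independent, so one of them occurs w.o.p. ∎

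## 4. Coalescence

**Lemma 7.** Let $D_k\ge0$ be an adapted process that may be killed. Put $\Delta_k=(D_{k+1}-D_k)\mathbf 1_{\text{alive at }k+1}$. Suppose that whenever the process is alive and $D_k>20b$,
$$|\Delta_k|\le2b,\qquad|\mathbb E_k\Delta_k|\le N^{-2/3},\qquad\mathbb E_k\Delta_k^2\ge c.$$
Then for $b^2\le m\le N$, it stays alive and above $20b$ for $m$ steps with probability at most $CD_0/\sqrt m$.

*Proof.* We may assume $20b<D_0<\sqrt m$. Let $\nu$ be the time of killing or of exit from $(20b,\sqrt m)$. Put $Y_k=D_k(4\sqrt m-D_k)$ while the process is alive, and $Y_k=0$ afterwards.

Up to time $\nu$, the process $Y$ is nonnegative, with drift at most $4\sqrt mN^{-2/3}-c\le-c/2$. An upper exit has $Y_\nu\ge3m$. Optional stopping gives $\mathbb E\nu\le CD_0\sqrt m$ and $\mathbb P(\text{upper exit})\le CD_0/\sqrt m$. Apply Markov's inequality to $\nu$. ∎

Fix $u$. Let $\tau(z)$ be the least $h\ge0$ such that the paths from all points of $S\cap B(z,\ell^2)$ have a common vertex with $\rho\ge\rho(z)-h$. Set $\tau(z)=0$ if there are no such points.

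**Proposition 8.** Fix $c>0$. Uniformly for $\rho(z)\ge cN$ and $h\ge1$,
$$\mathbb P(\tau(z)>h)\le N^{o(1)}h^{-1/2}.$$
Consequently $\mathbb E\sqrt{1+\tau(z)}\le N^{o(1)}$.

*Proof.* Since $\tau(z)\le\rho(z)\le CN$, it suffices to prove the tail bound for $h\le T$.

Let $x'\in[z,u]$ be at distance $2\ell^2$ from $z$. By (G), adding a point $x\in B(z,\ell^2)$ to $S$ does not affect the path from $x'$. By Mecke's formula it therefore suffices to prove the bound for the two paths from fixed $x$ and $x'$.

Explore the two paths together. A *move* reveals the next block of the traveller with the larger radius. Kill the exploration at the first block of size greater than $\ell$. This has negligible probability, as one sees by considering each path separately.

We will use at most $T/\ell$ moves, so all radii are $(1+o(1))\rho(z)$. Let $y$ be the position of the traveller about to move and $y'$ the other position. Put
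$$D=\rho(z)\,|\varphi(y)-\varphi(y')|.$$

*Step 1: separated travellers.* Let $(\log N)^{1/3}\le b\le\ell$. Call the state *$b$-clean* if both travellers have moved and every revealed block whose domains meet $\{\rho\le\rho(y)+b\}$ has size at most $b$.

Every revealed block started at radius at least $\rho(y)$. So in a $b$-clean state, $\rho(y')\ge\rho(y)-b$ and $B_{\rho(y)-b}$ is unexplored.

Suppose a block of the other traveller, started at $q$, meets $B(y,b)$. Then $|q-y|\le2b$, so $\rho(q)-\rho(y')\le3b$. By (G), $|q-y'|\le12b$, and hence $|y-y'|\le14b$. This is impossible if $D>20b$.

Together with the renewal property, this shows that $\operatorname{Sec}(y,b)$ is unexplored when the state is $b$-clean and $D>20b$. The next block, restricted to the event that its size is at most $b$, then has its unconditional law. By the comparison with the symmetric reference block, Lemma 7 applies, with killing at blocks larger than $b$.

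*Step 2: an attempt to merge.* We claim that from any $\ell$-clean state with $D\le20\ell$, the paths meet or the exploration is killed within $\ell^7$ moves with conditional probability at least
$$p_N=\exp(-C\log^{2/3}N).$$

Put $b=(\log N)^{1/3}$ and $r=\rho(y)-\ell$. The disc $B_r$ is unexplored. By (G), Lemma 4 and Mecke's formula, the conditional probability that some point of $S\cap B_r\cap B(y,\ell^9)$ starts a block larger than $b$ is at most $C\ell^{18}e^{-cb^{1/4}}=o(1)$.

After $C\ell$ moves, both travellers are in $B_{r-3\ell}$ and $D\le C\ell^2$. From then on the state is $b$-clean, unless such a large block has appeared. Apply Lemma 7 with $m=\lfloor\ell^6\rfloor$. With conditional probability $1-o(1)$, either the exploration is killed or it reaches a $b$-clean state with $D\le20b$.

In that state $|y-y'|\le25b$, and $B_{r'}$ is unexplored, where $r'=\rho(y)-b$. Let $U$ be the unit disc centred at distance $C_1b$ from $y$ toward $u$. Choose $C_1$ so large that $U$ lies in the cone of every point of $B(y,30b)$. Then choose $C_2$ so that, if $U$ contains a point of $S$, every decision domain with apex in $B(y,30b)$ lies in $B(y,C_2b)$.

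With conditional probability at least $e^{-Cb^2}$, the set $S\cap B_{r'}\cap B(y,C_2b)$ consists of a single point, and this point lies in $U$. By (G) and induction, each traveller walks at most $4b$ while outside $B_{r'}$, and so stays in $B(y,30b)$. Both therefore enter $B_{r'}$ at that single point, within $O(b)$ further moves. This proves the claim.

*Step 3: iteration.* After $O(\ell^2)$ moves both travellers have moved, and all later live states are $\ell$-clean. Alternate between waiting until $D\le20\ell$ and making an attempt. Each wait starts with $D\le\ell^9$.

Put $J=\lceil p_N^{-1}\log^2N\rceil=N^{o(1)}$ and $m=\lfloor h/(4J\ell)\rfloor$. If $m<\ell^7$, then $h=N^{o(1)}$ and there is nothing to prove.

Otherwise, the probability that $J$ attempts all fail is negligible. By Lemma 7, one of the first $J$ waits lasts more than $m$ moves with probability at most $CJ\ell^9/\sqrt m=N^{o(1)}h^{-1/2}$. Outside these events and killing, the paths meet within $3Jm$ moves, hence at radius at least $\rho(z)-h$. ∎

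## 5. Changing the target

**Lemma 9.** Fix $c,\gamma>0$ and let $\epsilon=CN^{-1/2-\gamma}$. Let $x,u,t$ be deterministic, with $|t-u|=o(N)$, and let $cN\le r\le\rho(x)$, where radii refer to $u$. Suppose the directions to $t$ and $u$ differ by at most $\epsilon$ at all points outside $B_r$ within distance $w$ of $[x,t]$.

Let $\pi$ and $\pi'$ be the paths from $x$ toward $u$ and $t$, each stopped on entering $B_r$. Then
$$\mathbb P\big(|\operatorname{ex}_u\pi-\operatorname{ex}_u\pi'|>\sqrt N\big)\le N^{-\gamma+o(1)}.$$

*Proof.* Let $F(y)$ be the excess of the path from $y$ toward $u$, stopped on entering $B_r$. Thus $F=0$ on $B_r$. Writing $\pi'=(y_j)$, we have
$$\operatorname{ex}_u\pi'-\operatorname{ex}_u\pi=\sum_j\big[\operatorname{ex}_u(y_j,y_{j+1})+F(y_{j+1})-F(y_j)\big].\tag{5}$$
This telescoping identity is a pathwise form of the performance difference lemma [9]. On $\Omega$, the $j$th term vanishes unless $y_j$ is $\epsilon$-unstable. We discard the event, of probability at most $\epsilon\,\mathrm{pl}$, that $x$ itself is unstable.

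For integers $r<q\le\rho(x)+1$, put $z_q=\pi'[q]$. On $\Omega$, each step of $\pi'$ is within $61^\circ$ of the direction to $u$, so it lowers $\rho$ by at least a quarter of its length. Thus the vertices of $\pi'$ with $\rho\in[q-1,q)$ lie in $B(z_q,5\log N)$, and there are at most $\mathrm{pl}$ of them.

Let $U_q$ be the event that some point of $S\cap B(z_q,5\log N)$ with $\rho\in[q-1,q)$ is $\epsilon$-unstable. Then
$$\mathbb P(U_q\mid\mathcal F_q)\le\epsilon\,\mathrm{pl},\qquad U_q\in\mathcal F_{q-\ell}.$$
Define $\tau_q$ like $\tau(z_q)$, but using only starting points in $B_{q-\ell}$. Given $z_q$, it depends only on $S\cap B_{q-\ell}$. Restricting the starting points can only decrease $\tau$, so Proposition 8 gives
$$\mathbb E\big[\sqrt{1+\tau_q}\mid\mathcal F_{q-\ell}\big]\le N^{o(1)}.$$

Suppose $\Omega$ holds and $\rho(y_j)\in[q-1,q)$. The paths toward $u$ from $y_j$ and $y_{j+1}$ enter $B_{q-\ell}$ within distance $\ell^2$ of $z_q$. So $F(y_{j+1})-F(y_j)$ is the difference of the excesses of two pieces of extent at most $1+\tau_q$.

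On $\Omega$, the absolute value of (5) is therefore at most
$$\mathrm{pl}\sum_q\mathbf 1_{U_q}\sqrt{1+\tau_q}.$$
This has expectation at most $\epsilon N^{1+o(1)}=N^{1/2-\gamma+o(1)}$. Apply Markov's inequality. ∎

## 6. The upper bound in Theorem 1

Fix small $\gamma,\delta>0$. A *frame* consists of a unit vector $e$ from an $N^{-1/2-\gamma}$-net and a point $\omega$ of the lattice spanned by $N^{1-2\gamma}e$ and $N^{1/2-\gamma}e^\perp$. There are $O(N^{1+4\gamma})$ frames.

In a frame write $x=\omega-x^\parallel e+x^\perp e^\perp$. Call a target $u$ *admissible* if $|u^\parallel|\le2N^{1-2\gamma}$ and $|u^\perp|\le2N^{1/2-\gamma}$. For $1\le j\le C/\delta$ define the boxes
$$R_j=\{j\delta N\le x^\parallel<(j+1)\delta N,\ |x^\perp|\le2w\},$$
and define $R_j^+$ in the same way with $4w$. Let $V_j$ be the value of $V$ on the axis of $R_j$.

Where $x^\parallel\ge\delta N/4$ and $|x^\perp|\le4w$, the directions to $\omega$ and to an admissible $u$ differ by at most $\epsilon=C_\delta N^{-1/2-\gamma}$.

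Let $Z(R,u)$ be the largest $|\operatorname{ex}_u\pi|$ over pieces of paths toward $u$ that start at a point of $S$ and have all their decision domains in $R$. Set it to $0$ if there are none. It depends only on $S\cap R$. Put $Z_j=Z(R_j^+,\omega)$.

**Lemma 10.** Uniformly over frames, $j$ and admissible $u$:

(a) $Z_j\preceq V_j$;

(b) $\mathbb P\big(Z(R_j,u)>Z_j+C\sqrt N\big)\le N^{-\gamma+o(1)}$.

*Proof.* Fix an admissible $u$, possibly $\omega$, and measure radii from it. We first show that the choice of starting point costs only a factor $N^{o(1)}$.

For $r\in T\mathbb Z$ with $r\ge\delta N/2$, consider the paths toward $u$ from the points of
$$S\cap R_j^+\cap\{r+T\le\rho\le r+T+\log N\}.$$
Let $P_r$ be the set of their vertices $\pi[r]$. It is $\mathcal F_r$-measurable.

Cover the starting region by $O(w)$ discs $B(z_i,\ell^2)$, with $\rho(z_i)=r+T$ and $|z_i-z_{i+1}|\le1$. On $\Omega_0$, consecutive discs share a point of $S$. So along a run of indices with $\tau(z_i)\le T/2$, all paths give the same $\pi[r]$. Hence, on $\Omega_0$,
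$$|P_r|\le1+\mathrm{pl}\cdot\#\{i:\tau(z_i)>T/2\}.$$
Off $\Omega_0$, use $|P_r|\le|S\cap R_j^+|$ and Cauchy–Schwarz. Proposition 8 now gives
$$\mathbb E|P_r|\le N^{o(1)}(1+w/\sqrt T)=N^{o(1)}.$$

Let $\Sigma_r$ be the set of points of $S\cap B_r$ within distance $\ell$ of $P_r$. Suppose each event $E(x)$ depends only on $(S\setminus\{x\})\cap\{\rho\le\rho(x)\}$. Conditioning on $\mathcal F_r$ and applying Mecke's formula in $B_r$ gives, for any Borel set $R$,
$$\mathbb P\big(E(x)\text{ holds for some }x\in\Sigma_r\cap R\big)\le N^{o(1)}\sup_{x\in R\cap B_r}\mathbb P(E(x)).\tag{6}$$

Now work on $\Omega$, and take a piece counted in $Z(R_j^+,u)$. If its extent is at most $6T$, its excess is $O(\sqrt N)$. Otherwise choose $r>r'$ in $T\mathbb Z$ so that the piece starts at a radius in $[r+2T,r+3T)$ and ends at a radius in $(r'-2T,r'-T]$.

The *core* of the piece runs from its first vertex $x$ in $B_r$ to its first vertex in $B_{r'}$. Then $x\in\Sigma_r$, and passing to the core changes the excess by $O(\sqrt N)$. There are at most $\mathrm{pl}$ possible pairs $(r,r')$. For each of them, both circles cross $R_j^+$ at distance at least $T/2$ from its ends.

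For (a), take $u=\omega$. By Lemma 6, the core from a deterministic $x\in R_j^+$ has excess $\preceq V_j$. Apply (6) and sum over $(r,r')$.

For (b), let $E(x)$ be the event estimated in Lemma 9, with $t=\omega$ and stopping radius $r'$. Intersect it with the event that the domains of $\pi'$ lie in $\{\rho\le\rho(x)\}$. This extra condition is automatic on $\Omega$, and it gives the measurability needed in (6).

Thus, except with probability $N^{-\gamma+o(1)}$, every core starting in $R_j$ has excess within $\sqrt N$ of $\operatorname{ex}_u\pi'$. On $\Omega$ the domains of $\pi'$ lie in $R_j^+$, so $|\operatorname{ex}_\omega\pi'|\le Z_j$. Finally, the function $x\mapsto|x-u|-|x-\omega|$ is $\epsilon$-Lipschitz on $R_j^+$, so
$$\operatorname{ex}_u\pi'-\operatorname{ex}_\omega\pi'=O(\epsilon N)=o(\sqrt N).$$
This proves (b). ∎

**Proof of the upper bound.** Fix $\beta>\kappa^2$. Given a frame and an admissible $u\in\mathcal U$, call $j$ *bad* if the event in Lemma 10(b) occurs.

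For different $j$ these events are independent, because the boxes $R_j^+$ are disjoint. There are at most $N^{24}$ choices of frame and $u$. Hence, with probability at least $1-N^{-\beta}$, every choice has at most
$$k'=\lceil(\beta+25)/\gamma\rceil$$
bad indices. The number $k'$ does not depend on $\delta$.

Assume this event, $\Omega$, and the event of Proposition 5. Given $(s,t)\in N\mathcal K$, let $u\in\mathcal U$ be nearest to $t$. Choose a frame in which $u$ is admissible, $s^\parallel\ge t^\parallel$ and $s^\perp=O(N^{1/2-\gamma})$. The path from $s$ to $t$ and its domains stay in $\{|x^\perp|\le2w\}$. Let $R_1,\dots,R_J$ be the boxes that it crosses completely. Then
$$\sum_{j\le J}V_j\le V_*+o(1).\tag{7}$$

Suppose $j$ is not bad and $R_j$ contains no exceptional point for $u$. After we remove pieces of extent $O(\log N)$ at its ends, the crossing of $R_j$ is counted in $Z(R_j,u)$. Its excess is therefore at most $Z_j+O(\sqrt N)$ in absolute value.

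The other crossings and the two ends of the path form at most $k'+2k_\beta+2$ pieces, each of extent at most $2\delta N$. Applying Proposition 5(b) to these gives
$$|\operatorname{ex}_t(\text{path})|\le\sum_{j\le J}Z_j+C'\sqrt\delta\,\Lambda$$
for large $N$, where $C'$ depends on $\beta$ and $\gamma$ but not on $\delta$.

The $Z_j$ are independent. By Lemma 10(a), (3) and (7), we have $\sum_{j\le J}Z_j\preceq V_*$. A union bound over the frames and the values of $J$ satisfying (7) gives, for each $a>0$,
$$\mathbb P\big(\mathcal E_n\ge(a+C'\sqrt\delta)\varepsilon_n\big)\le N^{1+4\gamma-a^2/V_*+o(1)}+3N^{-\beta}.$$
Take $a=\kappa\sqrt{V_*}-C'\sqrt\delta$. Let $N\to\infty$, then $\delta\to0$, then $\gamma\to0$. The resulting bound is $N^{1-\kappa^2+o(1)}$, as claimed. ∎

## 7. The lower bound in Theorem 1

Choose an interior pair of $\mathcal K$ whose value $V_0$ is close to $V_*$. Put $a=\kappa\sqrt{V_*}$ and fix a small $\gamma>0$.

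After dilation, shift the source and the target transversally by $iN^{1/2+\gamma}$ and $jN^{1/2+\gamma}$ respectively, for $1\le i,j\le N^{1/2-3\gamma}$. This gives a *bundle* of $N^{1-6\gamma+o(1)}$ pairs. All of them lie in $N\mathcal K$ and have $V=V_0+o(1)$.

The *tube* of a pair is the closed $w$-neighbourhood of its segment. Let $E$ be the event that the path has excess at least $a\Lambda$ and all its domains lie in its tube. This event depends only on the points in the tube. By Lemma 6,
$$\mathbb P(E)=N^{-a^2/V_0+o(1)}.$$
We claim that for distinct pairs of the bundle,
$$\mathbb P(E\cap E')\le N^{-2a^2/V_0+o(1)}.\tag{8}$$

Let $\mathcal T,\mathcal T'$ be their tubes. If they are disjoint, (8) follows from independence. Otherwise, measure radii from the second target. The transversal gap between the two segments is affine and is at least $N^{1/2+\gamma}$ at one end. So $\mathcal T\cap\mathcal T'$ lies in an annulus $\{r_2\le\rho<r_1\}$ with $r_1-r_2\le N^{1-\gamma/2}$.

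Let $V_1$ and $V_2$ be the values of $V$ on the parts of the second segment outside $B_{r_1}$ and inside $B_{r_2}$. Then $V_1+V_2\le V_0+o(1)$. Write $\pi'$ for the second path, and define two variables.

- $F_1$ is the excess of $\pi'$ until it enters $B_{r_1+\ell}$, provided the domains used lie in $\mathcal T'\setminus B_{r_1}$. Otherwise $F_1=0$. It is independent of $E$, and $F_1\preceq V_1$ by Lemma 6.
- $F_2$ is the largest absolute excess of a path to the second target that starts at a point of $S\cap B_{r_2}$ within distance $\ell$ of $\pi'[r_2]$ and has its domains in $\mathcal T'$. If there is no such path, $F_2=0$.

Condition on the points outside $\mathcal T'\cap B_{r_2}$. This determines $E$, $F_1$ and $\pi'[r_2]$. By (G), Mecke's formula and Lemma 6, the bound $F_2\preceq V_2$ holds conditionally.

On $\Omega$, the middle part of $\pi'$ has excess $o(\Lambda)$. So $E'\cap\Omega$ implies $|F_1|+F_2\ge(a-o(1))\Lambda$. Applying (3) conditionally on $E$ proves (8).

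Let $X$ count the events $E$ that occur in the bundle. By (8), $\mathbb EX^2\le\mathbb EX+N^{o(1)}(\mathbb EX)^2$. Therefore
$$\mathbb P(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge N^{-o(1)}\min\big(1,\,N^{1-6\gamma-a^2/V_0}\big).$$
For $\kappa\ge1$, letting $\gamma\to0$ and $V_0\to V_*$ gives the matching lower bound.

For $\kappa<1$, choose $\gamma$ and $V_0$ so that $1-6\gamma>a^2/V_0$. Then $\mathbb P(X>0)\ge N^{-o(1)}$. The bundle has width $O(N^{1-2\gamma})$, so we can place $N^\gamma$ translates of it in disjoint strips within distance $o(N)$. They are independent, and all fail with probability at most $\exp(-N^{\gamma-o(1)})$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

For $p\ge6$, cross navigation almost surely arrives and never increases the distance to its target [2, §3.2]. Each step is within angle $\pi/3$ of the direction to the target. So, as before, the part of a path in $B(t,N^{1/4})$ contributes $O(N^{1/3})$ on $\Omega_0$.

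We use two auxiliary walks, each with a direction of travel $e$.

- The *axial walk* always uses the same cone, with axis $e$.
- The *line walk* follows a line whose direction $e$ is the common side of two cones. On either side of the line, it uses the one of these two cones that opens toward the line. On $\Omega_0$, once it is within $\log N$ of the line it remains so.

In both walks, all cones after a vertex $x_i$ lie in the cone at $x_i$ of half-aperture $\theta$ about $e$. The domain that produced $x_i$ is convex. It has an outer normal at $x_i$ within angle $\theta$ of $e$ for Yao, and within $\theta/2$ for Θ. Our assumptions say that $2\theta\le\pi/2$ and $3\theta/2\le\pi/2$ respectively. Hence the interior of each new cone is unexplored.

At intensity $1$, the pairs (length, progress along $e$) are therefore i.i.d. By reflection symmetry, their mean is $(Qv,v)$ for the axial walk and $(Qv,v\cos\alpha)$ for the line walk. The transversal increments of the axial walk are symmetric.

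End a block started at $z$ as soon as its progress $d$ reaches $\lambda(z)^{-1/2}$. On $\Omega_0$ it has size at most $\ell$, and freezing the intensity costs $\mathrm{pl}/N$ in total variation. Define $A$ and $H$ as in Section 3, replacing $(Q,v)$ by $(Q/\cos\alpha,v\cos\alpha)$ for the line walk. For the axial walk, let $G$ be the transversal displacement.

By Wald's identity these variables have mean $O(\mathrm{pl}/N)$. Freedman's inequality bounds their partial sums by $C\Lambda$, with an arbitrarily small polynomial failure probability. By Mecke's formula and a union bound, this holds for all starting points in $S$ and all lines with offset in $N^{-10}\mathbb Z$.

A strip between consecutive such lines contains $k$ or more points with probability $O(N^{-9k})$. So with probability at least $1-N^{-\beta}$, every strip contains a bounded number of points. A walk along any line then splits into boundedly many single steps and walks along grid lines. The bounds thus hold for all lines and all starting points.

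Now consider the path from $s$ to $t$. It is an axial walk until it enters $B(t,N^{1/4})$ or leaves the sector at $t$ in which its first cone is used. It stays within $O(\Lambda)$ of the axial ray from $s$, which meets the boundary of that sector at $I$ at the fixed angle $\alpha$. So this phase ends within $O(\Lambda)$ of $I$. The path is then a line walk along a line through $t$, until it enters $B(t,N^{1/4})$.

The bounds on $A$ give the limit length with error $O(\Lambda)$. The bounds on $H$ and the transversal confinement give the limit trajectory with error $O(\Lambda)$, exactly as in the proof of Theorem 2.

For the lower bounds, the proof of Lemma 6 applies to these block martingales. Apply it to the length for a pair with $t-s$ along a side of a cone. Apply it to the half-way transversal displacement for a pair with $t-s$ along an axis. Both variances are positive, because the step direction has a density. In each case $N^{1/4}$ translates with disjoint tubes complete the proof, as for Theorem 2. ∎
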